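\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\sG{{\mathcal G}}
\newcommand\sH{{\mathcal H}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\id{{\bf 0}}
\newcommand\mut{\mu_{\text{\rm T}}}

\title{SAWs, trails, and a single loop}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Self-avoiding walk, trail, connective constant, height function, bridge}
\subjclass[2010]{05C30, 60K35, 82B20}

\begin{document}

\begin{abstract}
Grimmett has proved that trails are exponentially more numerous than
self-avoiding walks on a graph that has degree at least $4$, a cycle, and a
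transitive height function. We give a short and self-contained proof which
needs neither a pattern theorem nor a bridge theorem. One self-intersecting
trail, used as a separator between bridges, forces the generating function of
self-avoiding walks to be finite at the critical point of trails. A further
argument removes the assumption that the height function be transitive, and
this answers a question of Grimmett.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:int}

A walk on a graph is a \emph{self-avoiding walk} (SAW) if its vertices are
distinct, and a \emph{trail} if its edges are distinct. We work in the class
$\sG$ of simple graphs that are infinite, connected, locally finite, and
vertex-transitive. For $G\in\sG$ with root $\id$, write $\sigma_n$ and $\tau_n$
for the numbers of $n$-step SAWs and trails from $\id$. Both sequences are
submultiplicative, so Fekete's lemma provides the \emph{connective constant}
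and the \emph{trail constant},
\[
\mu=\lim_{n\to\infty}\sigma_n^{1/n},\qquad \mut=\lim_{n\to\infty}\tau_n^{1/n},
\]
together with the bound $\sigma_n\ge\mu^n$. Clearly $1\le\mu\le\mut<\infty$.
For background on SAWs, see \cite{MS}.

The two constants agree on trees, and on graphs of degree at most $3$.
Grimmett \cite[Question 1.1]{Gr} asked whether they differ in all other cases,
and he proved the following. Height functions are defined in
Section \ref{sec:prel}.

\begin{theorem}[{\cite[Thm 1.2]{Gr}}]\label{thm:main}
Let $G\in\sG$ have degree at least $4$, a cycle, and a transitive height
function. Then $\mu<\mut$.
\end{theorem}

Our purpose is to give a simpler proof. The proof in \cite{Gr} completes and
extends an argument outlined for $\ZZ^d$ by Guttmann \cite{Gut}, and it passes
through a pattern theorem for trails. That theorem rests on Kesten's renewal
equation for prime bridges \cite{Kes}, on the Hardy--Ramanujan estimate for
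partitions, and on versions of Lindorfer's bridge theorem \cite{Lin} for trails
and for trails avoiding a pattern. None of these is used here.

The idea is as follows. Fix one trail that runs from its lowest point to its
highest and meets itself on the way, and call it a \emph{marker}. Self-avoiding
bridges may be strung together, with markers between them, to form a trail from
which they can be read off again. The generating function of bridges therefore
stays bounded as $x\uparrow1/\mut$. The generating function of SAWs is at most
an exponential of that of bridges, so it too stays bounded. Since it diverges
as $x\uparrow1/\mu$, the two constants differ.

The complete proof is in Section \ref{sec:proof}. Apart from Fekete's lemma, it
quotes only Euler's theorem on trails. The origins of its ideas are recorded in
Remark \ref{rem:hist}. In Section \ref{sec:qt}, which is not needed for
Theorem \ref{thm:main}, we prove the following extension.

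\begin{theorem}\label{thm:qt}
Let $G\in\sG$ have degree at least $4$, a cycle, and a height function,
transitive or not. Then $\mu<\mut$.
\end{theorem}

The proof recovers the necessary and sufficient condition of
\cite[Thm 6.1]{Gr}, and shows that it holds whenever $G$ has a cycle. This
answers \cite[Question 6.3]{Gr}. We do not reprove the pattern theorems of
\cite{Gr}, and we do not treat graphs that have no height function.

\section{Preliminaries}\label{sec:prel}

Let $G=(V,E)\in\sG$. The edge joining $u$ and $v$ is written
$\langle u,v\rangle$, and $|w|$ is the number of steps of a walk $w$.

\begin{definition}[{\cite[Defn 3.1]{GL}}]
A \emph{height function} consists of a map $h:V\to\ZZ$ with $h(\id)=0$, and a
group $\sH$ of automorphisms of $G$ with finitely many orbits on $V$, such that
\begin{itemize}
\item[(a)] $h(\alpha v)-h(\alpha u)=h(v)-h(u)$ for $\alpha\in\sH$ and $u,v\in V$,
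\item[(b)] every vertex has a higher neighbour and a lower neighbour.
\end{itemize}
It is \emph{transitive} if $\sH$ has a single orbit.
\end{definition}

The words `higher', `lower', `increasing', and `decreasing' refer to $h$, and
are always meant strictly. A `highest' vertex of a set need not be unique.
By (b), every vertex is the start of an infinite increasing walk and of an
infinite decreasing walk. We may replace $h$ by $-h$ in any argument.

\begin{definition}\mbox{}
\begin{itemize}
\item[(a)] A SAW $(w_0,\dots,w_n)$ with $n\ge1$ is an \emph{up-bridge} if
\[
h(w_0)\le h(w_i)\le h(w_n),\qquad 0\le i\le n.
\]
A \emph{down-bridge} is an up-bridge for $-h$. A \emph{bridge} is a SAW of
either kind, and its \emph{span} is $|h(w_n)-h(w_0)|$.
\item[(b)] A trail $(t_0,\dots,t_L)$ with $L\ge2$ is a \emph{crossing} if
\begin{equation}\label{eq:cross}
h(t_0)<h(t_i)<h(t_L),\qquad 0<i<L.
\end{equation}
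A \emph{marker} is a crossing that is not a SAW.
\end{itemize}
\end{definition}

Both inequalities in (a) are weak, contrary to custom, so every one-step walk
is a bridge. The reversal of a marker for $h$ is a marker for $-h$. On $\ZZ^2$,
with $h$ the first coordinate, the steps EENWSSEE form a marker.

For $x>0$, the \emph{weight} of a walk $w$ is $x^{|w|}$. Let $\chi(x)$,
$B^+(x)$, and $B^-(x)$ be the total weights, possibly infinite, of the SAWs,
the up-bridges, and the down-bridges that start at $\id$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The following three propositions concern a graph $G\in\sG$ with a transitive
height function.

\begin{proposition}\label{prop:saw}
For $x>0$, we have $\chi(x)\le\exp\{2B^+(x)+2B^-(x)\}$.
\end{proposition}

\begin{proposition}\label{prop:bridge}
If there is an $L$-step marker, then $B^\pm(x)<x^{-L}$ for $0<x<1/\mut$.
\end{proposition}

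\begin{proposition}\label{prop:marker}
If $G$ has degree at least $4$ and a cycle, then there is a marker.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the three propositions and the bound $\sigma_n\ge\mu^n$,
\[
\frac1{1-\mu x}\le\chi(x)\le\exp(4x^{-L}),\qquad 0<x<1/\mut.
\]
Let $x\uparrow1/\mut$ to obtain $1-\mu/\mut\ge\exp(-4\mut^L)>0$.
\end{proof}

\subsection{From SAWs to bridges}

\begin{proof}[Proof of Proposition \ref{prop:saw}]
Cut a SAW into as few consecutive bridges as possible, and let their spans be
$a_1,\dots,a_k$. Two consecutive up-bridges would form a single bridge, as would
two consecutive down-bridges, so the directions alternate. Three consecutive
pieces with $a_{i-1}\ge a_i\le a_{i+1}$ would then form a single bridge also.
Thus $a_{i-1}\ge a_i$ implies $a_i>a_{i+1}$ for $1<i<k$, and so, for some
$j\le k$,
\[
a_1<\dots<a_j\qquad\text{and}\qquad a_{j+1}>\dots>a_k.
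\]
Such a sequence is determined by two finite subsets of $\{0,1,2,\dots\}$.

Let $B_a$ be the total weight of the bridges of span $a$ from a given vertex.
It does not depend on the vertex, since $\sH$ is transitive. The SAWs from
$\id$ with spans $a_1,\dots,a_k$ have total weight at most
$B_{a_1}\cdots B_{a_k}$. On summing over the two subsets, we find that
\[
\chi(x)\le\prod_{a\ge0}(1+B_a)^2\le\exp\Bigl\{2\sum_{a\ge0}B_a\Bigr\}
\le\exp\{2B^+(x)+2B^-(x)\}.\qedhere
\]
\end{proof}

\subsection{From bridges to trails}

\begin{proof}[Proof of Proposition \ref{prop:bridge}]
Let $t$ be the marker, and fix for each vertex an image of $t$ under $\sH$ that
starts there. Starting from $\id$, do the following $k\ge1$ times: follow any
up-bridge, and then the image of $t$ fixed at its endpoint. By \eqref{eq:cross},
the $2k$ pieces have no vertices in common except where one ends and the next
begins. The result is therefore a trail.

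This trail determines its pieces. Indeed, if $t$ first revisits a vertex at
time $s$, and the first bridge has $m$ steps, then the trail first revisits a
vertex at time $m+s$. This identifies $m$, and we delete the first $m+L$ steps
and repeat until nothing is left. Hence, for $0<x<1/\mut$,
\[
\sum_{k\ge1}\bigl(x^LB^+(x)\bigr)^k\le\sum_{n\ge0}\tau_nx^n<\infty,
\]
so that $x^LB^+(x)<1$. For $B^-$, use $-h$ and the reversal of $t$.
\end{proof}

\subsection{Existence of a marker}

The next lemma holds for any height function, transitive or not.

\begin{lemma}\label{lem:euler}
Let $v$ be a highest vertex of a cycle $C$. Suppose some crossing $w$ arrives
at $v$ along an edge not in $C$, and then ends with one or more steps, all of
them increasing. Then there is a marker.
\end{lemma}

\begin{proof}
By prolonging $w$ downwards, we may assume it starts lower than every vertex of
$C$. We may assume also that $w$ is a SAW, since otherwise it is itself a
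marker. Let $F$ be the graph formed by the edges that lie in exactly one of $w$
and $C$. The two ends of $w$ have degree $1$ in $F$. All other vertices of $F$
have even degree, and have heights strictly between those of the two ends.

The edges of $w$ after $v$ are not in $C$. Thus $v$ has degree $4$ in $F$, and
its component contains the upper end of $w$. This component contains the lower
end too, since a finite graph has an even number of vertices of odd degree. By
Euler's theorem, some trail from the lower end to the upper end traverses
exactly the edges of the component. It is a crossing, and it visits $v$ twice.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:marker}]
Since $\sH$ is transitive, all vertices have the same number $d^+$ of higher
neighbours, and the same number $d^-$ of lower neighbours. Replacing $h$ by
$-h$ if necessary, we assume $d^+\le d^-$.

Let $v$ be a highest vertex of a cycle $C$, and let $y$ be a highest neighbour
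of $v$. Since the degree is at least $4$, $v$ has a neighbour $z\ne y$ such that
$\langle v,z\rangle$ is not in $C$. We claim that
\begin{equation}\label{eq:z}
\text{$z$ has a lower neighbour $z'\ne v$.}
\end{equation}
If not, $v$ is the only lower neighbour of $z$, so that $d^-=1$, while $y$ and
$z$ are both higher than $v$, so that $d^+\ge2$. This is a contradiction.

Let $\pi=(z,z',\dots)$ be a decreasing walk that ends lower than $v$, and let
$y'$ be a higher neighbour of $y$. The walk $\pi$ does not use the edge
$\langle z,v\rangle$, and it avoids $y$ and $y'$ because $z\ne y$ and
$h(z)\le h(y)$. The reversal of $\pi$, followed by steps to $v$, $y$, $y'$, is
therefore a crossing to which Lemma \ref{lem:euler} applies.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{remark}[History]\label{rem:hist}
The decomposition of SAWs into bridges with monotone spans is due to Hammersley
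and Welsh \cite{HW}. Proposition \ref{prop:saw} is a variant of its
generating-function form on $\ZZ^d$, \cite[eqn (3.1.13)]{MS}. Hutchcroft used
that form to avoid the counting of partitions \cite{Hut1}, and gave a weighted
version for non-unimodular graphs \cite{Hut2}. Bridges of both directions are
used in \cite{Lin}. The merging of three pieces into one resembles the
`rainflow' rule of fatigue analysis.

The principle that one extra kind of bridge raises a growth rate comes from
Kesten's renewal theory \cite{Kes}. As explained in \cite[Rem.\ 3.6]{Gr}, it
underlies both \cite{Gut} and an unpublished argument of Hammersley reported in
\cite{JvR}. Proposition \ref{prop:bridge} is a form of this principle in which
the self-intersections of the trail take the place of the prime decomposition.

The use of a bridge-like trail containing a cycle, and the choice of $v$, $y$,
$z$, are taken from \cite[Prop.\ 6.2]{Gr}. Lemma \ref{lem:euler} replaces the
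analysis of cases made there.
\end{remark}

\begin{remark}[Reversal]
In the above sums, every bridge is counted from its starting point in its
original direction. This matters when $\sH$ is not unimodular, since reversal
need not then preserve counts. Consider the $3$-regular tree in which each
vertex has one neighbour one unit higher and two neighbours one unit lower. The
number $h_n$ of $n$-step SAWs that stay above their starting point is
$O(2^{n/2})$, whereas $\sigma_n=3\cdot2^{n-1}$. Thus the inequality
$\sigma_n\le\sum_m h_{n-m}h_{m+1}$, which is obtained by reversal in
\cite[Sect.\ 5.1]{Gr}, does not hold for every transitive height function.
Proposition \ref{prop:saw} avoids this step.
\end{remark}

\section{The quasi-transitive case: proof of Theorem \ref{thm:qt}}\label{sec:qt}

In this section, $G\in\sG$ has degree at least $4$ and a cycle, and $(h,\sH)$
is an arbitrary height function. Every vertex lies on a cycle, since $G$ is
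vertex-transitive.

\begin{proposition}\label{prop:marker2}
There is a marker.
\end{proposition}

\begin{proof}
Suppose there is none. Call a vertex \emph{thin} if it has exactly one lower
neighbour, and hence at least three neighbours that are not lower. We show
first that
\begin{equation}\label{eq:thin}
\text{no thin vertex is a lowest vertex of a cycle.}
\end{equation}
A thin vertex $u$ that is lowest on a cycle has a neighbour $u'$ with
$h(u')\ge h(u)$ such that $\langle u,u'\rangle$ is not in that cycle. Walk from
a higher neighbour of $u'$, through $u'$ and $u$, to the lower neighbour of
$u$. Lemma \ref{lem:euler}, applied to this walk and $-h$, gives a marker for
$-h$, and its reversal is a marker for $h$. This proves \eqref{eq:thin}.

Choose $C$, $v$, $y$, $z$ as in the proof of Proposition \ref{prop:marker}. The
last paragraph of that proof yields a marker whenever \eqref{eq:z} holds.
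Therefore $z$ is thin, with lower neighbour $v$. Let $G'$ be the subgraph
induced by the vertices other than $z$ that have height at least $h(z)$. It
contains $y$ but not $v$. It contains three or more neighbours of $z$, and by
\eqref{eq:thin} these lie in distinct components. We may thus pick a component
$K$ of $G'$ that contains exactly one neighbour $u$ of $z$, and does not
contain $y$.

We claim that some vertex of $K$ has a neighbour lower than $z$. If not,
$\langle u,z\rangle$ is the only edge of $G$ leaving $K$. An infinite decreasing
walk from any vertex of $K$ must leave $K$, and so must visit $u$. Hence $u$ is
a lowest vertex of $K$, and it is thin because its only neighbour outside $K$
is $z$. Any cycle through $u$ lies within $K$, in contradiction of
\eqref{eq:thin}.

By the claim, there is a SAW $\pi$ that steps from $z$ to $u$, travels within
$K$, steps to a vertex lower than $z$, and then decreases until it is lower
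than $v$. It does not use $\langle z,v\rangle$. Let $\rho$ be an increasing walk
from $y$ that ends higher than every vertex of $\pi$. It stays in the component
of $G'$ containing $y$, and so avoids $\pi$. The reversal of $\pi$, followed by
steps to $v$ and $y$, followed by $\rho$, is a crossing to which
Lemma \ref{lem:euler} applies. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qt}]
Let $O_1,\dots,O_M$ be the orbits of $\sH$, and let $\delta$ be the greatest
height difference across an edge. For any $i$, $j$, there is a self-avoiding
crossing $\nu_{ij}$ from $O_i$ to $O_j$ with at most $r=2M\delta+M$ steps. It is
constructed as in \cite[Prop.\ 3.2]{GL}. Take two increasing walks of $M\delta$
steps, the first starting in $O_i$ and the second ending in $O_j$. Since $G$ is
connected, a path of fewer than $M$ steps joins the end of the first to the
start of some image of the second under $\sH$. Heights vary by less than
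$M\delta$ along this path, so the combined walk satisfies \eqref{eq:cross}.
Erase its loops to obtain $\nu_{ij}$.

Let $0<x<1/\mut$, so that $x<1$. Write $B^+_{ij}$ for the total weight of the
up-bridges that start at a given vertex of $O_i$ and end in $O_j$, and
$B^-_{ij}$ for that of the down-bridges. By Proposition \ref{prop:marker2}
there is a marker, say with $L$ steps and running from $O_q$ to $O_p$. The
proof of Proposition \ref{prop:bridge}, started in $O_p$ and using only
up-bridges that end in $O_q$, gives $B^+_{pq}<x^{-L}$.

An up-bridge from $O_i$ to $O_j$ becomes an up-bridge from $O_p$ to $O_q$ when
images of $\nu_{pi}$ and $\nu_{jq}$ are attached at its ends. The lengths of
these are fixed, so the original bridge can be recovered. Therefore
\[
B^+_{ij}\le x^{-2r}B^+_{pq}<x^{-L-2r},
\]
and the same bound holds for $B^-_{ij}$ on replacing $h$ by $-h$.

Finally, repeat the proof of Proposition \ref{prop:saw} with $B_a$ summed over
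one starting vertex from each orbit. This gives
\[
\frac1{1-\mu x}\le\chi(x)\le\exp\Bigl\{2\sum_{i,j}(B^+_{ij}+B^-_{ij})\Bigr\}
\le\exp\bigl(4M^2x^{-L-2r}\bigr),
\]
and $\mu<\mut$ follows on letting $x\uparrow1/\mut$.
\end{proof}

\begin{remark}[Relationship to Grimmett's criterion]
For $G\in\sG$ with degree at least $4$ and a height function,
\cite[Thm 6.1]{Gr} states that $\mu<\mut$ if and only if some cycle is
traversed in consecutive steps by a trail $(w_0=\id,w_1,\dots,w_n)$ satisfying
$h(w_0)<h(w_i)\le h(w_n)$ for $i\ge1$, or the same with $-h$ in place of $h$.
Both statements are false if $G$ is a tree. If $G$ has a cycle, the first holds
by Theorem \ref{thm:qt}. The second holds by Proposition \ref{prop:marker2},
since a marker completes a cycle when it first revisits a vertex, and a
suitable $\nu_{ij}$ leads from $\id$ to an image of the marker.
\end{remark}

\end{document}
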